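\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assQ}{Assumption Q}
\newcommand{\ue}{\underline\varepsilon_n}
\newcommand{\be}{\bar\varepsilon_n}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the minimax rates for sparse additive regression
in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Tokdar bounded the minimax $L_2$ risk for a regression function
that is a sum of $k$ smooth components, each depending on a few of $p$
predictors. We give a direct proof, with constants free of $k$ and $p$.
One change of measure yields both terms of the lower bound, without any
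packing set, and least squares over a finite net yields the upper bound.
The theorem as printed needs three qualifications: $\log p=O(n)$ for the
lower bound, a bounded rate for the upper bound, and a logarithmic factor
when $k$ is unbounded and the design density is not bounded below on the
whole cube. Counterexamples show that none of the three can be omitted.

\medskip\noindent
\emph{AMS classification:} 62G08, 62C20.
\emph{Keywords:} additive model, minimax risk, random design, variable
selection.
\end{abstract}

\section{Introduction}

In the regression model
\begin{equation}\label{eq:model}
Y=\mu+f(X_1,\ldots,X_p)+\zeta,\qquad \zeta\sim N(0,\sigma^2),
\end{equation}
an $\alpha$-smooth $f$ can be estimated no faster than
$n^{-\alpha/(2\alpha+p)}$ \cite{Stone}, so a large $p$ calls for more
structure. Yang and Tokdar \cite{YT} studied two forms of it, for which we
keep their labels.
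\begin{enumerate}
\item[M2.] Only a few predictors, of unknown identity, enter $f$.
\item[M3.] $f$ is a sum of $k$ functions of type M2, each with its own
smoothness, and every predictor enters a bounded number of them.
\end{enumerate}
Their main result, Theorem~3.1 of \cite{YT}, describes the minimax risk
under M3 as the sum of the risks of the components and a cost of variable
selection. Its proof packs a H\"older ball by the Varshamov--Gilbert bound,
passes to sparse classes, packs orthogonal sums by a random construction,
solves an entropy equation for each component, and then applies a theorem
of Yang and Barron \cite{YB}.

The proof given here needs none of these steps. For the lower bound we draw
$f$ from a prior under which its inner products are sub-Gaussian. Jensen's
inequality then bounds the Bayes risk, and two choices of the prior give
the two terms of the rate. For the upper bound we analyze least squares in
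the empirical norm and compare that norm with the population norm. Apart
from textbook inequalities, the only result quoted is the classical bound
on the covering numbers of a H\"older ball.

The statement in \cite{YT} places no restriction on $p$ or $k$, and in that
generality it is false. Theorem~\ref{thm:main} therefore carries three
qualifications, and Proposition~\ref{prop:false} shows that it fails if any
one of them is deleted. The results of \cite{YT} on Gaussian process priors
are not treated.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:res} states the
results. They are proved in Section~\ref{sec:proofs} with the help of three
lemmas from Section~\ref{sec:aux}.

\section{Notation}\label{sec:not}

We observe $n$ independent copies $(X^i,Y^i)$ from \eqref{eq:model}. The
design law $Q$ lives on $[0,1]^p$, and the noise $\zeta^i$ is independent of
$X^i$. Write $\|\cdot\|_Q$, $\|\cdot\|$ and $\|\cdot\|_n$ for the $L_2$
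norms under $Q$, Lebesgue measure and the empirical law of the $X^i$.
Integrals with no measure shown are Lebesgue integrals.

If $r$ is the largest integer below $\alpha$, then $C_1^{\alpha,d}$ is the
unit ball of functions on $[0,1]^d$ for the norm
\[
\sum_{|a|\le r}\|\partial^af\|_\infty+\max_{|a|=r}\sup_{x\ne y}
\frac{|\partial^af(x)-\partial^af(y)|}{|x-y|^{\alpha-r}} .
\]
Fix $\bar d$ and triples $(\lambda_s,\alpha_s,d_s)$, $1\le s\le k$. Call a
tuple $(b^1,\ldots,b^k)$ of distinct subsets of $\{1,\ldots,p\}$
\emph{admissible} if $|b^s|=d_s$ and no index lies in more than $\bar d$ of
them. We assume that one exists. The class
$\Sigma_A^{p,k,\bar d}(\lambda,\alpha,d)$ of \cite{YT} is
\[
\Sigma=\Bigl\{f=\sum_{s=1}^kf_s(x_{b^s}):\
f_s\in\lambda_sC_1^{\alpha_s,d_s},\ (b^s)\text{ admissible},\
\int f=0\Bigr\},
\]
and its minimax risk is
$r_n^2=\inf_{\hat f}\sup_{f\in\Sigma}E\|\hat f-f\|_Q^2$. As in \cite{YT},
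the supremum is over $f$ alone, so we subtract $\mu$ and take $\mu=0$.

Put $|d|=\sum_sd_s$, $d_*=\max_sd_s$, $\lambda_*=\max_s\lambda_s$ and
\begin{gather*}
\delta_s=\lambda_s\Bigl(\frac{\sqrt n\lambda_s}{\sigma}\Bigr)^{-2\alpha_s/(2\alpha_s+d_s)},
\qquad \delta^2=\sum_{s=1}^k\delta_s^2,\\
\ue^2=\delta^2+\frac{\sigma^2|d|}{n}\log\frac{p}{|d|},\qquad
\be^2=\delta^2+\frac{\sigma^2|d|}{n}\log\frac{p}{\min_sd_s}.
\end{gather*}
A \emph{constant} may depend on $\bar d$, $d_*$, the extreme values of the
$\alpha_s$ and $\lambda_s$, the noise level $\sigma$, and the numbers
$\bar q,\underline q,A$ introduced below. It never depends on $n$, $p$ or
$k$. The letters $c,C$ denote positive constants that may change from line
to line. We will use
\begin{equation}\label{eq:delta}
\frac{n\delta_s^2}{\sigma^2}
=\Bigl(\frac{\lambda_s}{\delta_s}\Bigr)^{d_s/\alpha_s}
=\Bigl(\frac{\sqrt n\lambda_s}{\sigma}\Bigr)^{2d_s/(2\alpha_s+d_s)},
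\qquad\text{whence}\qquad k\log(en)\le Cn\delta^2 .
\end{equation}

\section{Minimax risks with many additive components}\label{sec:res}

\subsection{Earlier results and methods}

Raskutti, Wainwright and Yu \cite{RWY} found the rate for univariate
components and a product design. They stressed that the class is not
bounded in supremum norm uniformly in $k$. The regression theorem of
\cite{YB} assumes a uniformly bounded class, so it does not supply
constants free of $k$; see \cite{PN} for extensions to unbounded classes.
Interaction models of growing dimension are studied in \cite{BFM}. Ferrere,
Gamboa and Loubes \cite{FGL} treat nonsparse additive models whose design
density is bounded above and below on the whole cube, under a growth
condition close to the one in part (ii) below. The lower bounds in
\cite{RWY,BFM,FGL} go through Fano's or Assouad's lemma.

The tools used here are known. Our change of measure is the
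Donsker--Varadhan inequality. It is combined with a sub-Gaussian hypothesis
in \cite{BG,XR} and recently in \cite{SYM}, and used for lower bounds on
risk in \cite{Zhang,Maj}. Another way to avoid packings is given in
\cite{DW}. Inequality \eqref{eq:cosh} is of Kearns--Saul type \cite{KS}.
The treatment of least squares follows \cite{BC,LRS}, and the one-sided
comparison of norms follows \cite{Mau,Men}. The bump functions are
essentially those of \cite{YT,Tsy}, and Lemma~\ref{lem:overlap}(a) plays
the part of Lemma~6.5 of \cite{YT}. The proof of Lemma~\ref{lem:overlap}
uses the Efron--Stein argument \cite{ES} and Janson's coloring method
\cite{Jan}. The use of characteristic functions to bound small-ball
probabilities goes back to Esseen \cite{Ess}.

\subsection{The theorem and its range of validity}

The condition on the design is that of \cite{YT}.

\begin{assQ}
$Q$ has a density $q\le\bar q$, and $q\ge\underline q>0$ on
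$[1/2-\Delta,1/2+\Delta]^p$ for some $0<\Delta\le1/2$.
\end{assQ}

\begin{theorem}\label{thm:main}
Let Assumption Q hold and fix $A>0$. There are constants $N_0$ and
$0<\underline C\le1\le\overline C$ such that the following hold for all
$n>N_0$ and all $p$ and $k$.
\begin{enumerate}
\item[(i)] If $\log p\le An$, then $r_n^2\ge\underline C\,\ue^2$.
\item[(ii)] If $\be\le A$, then $r_n^2\le\overline C\,\kappa_n\be^2$, where
\[
\kappa_n=1\ \text{ if }\Delta=1/2,\qquad
\kappa_n=\min\{k,\log(e+\be^{-2})\}^2\ \text{ if }\Delta<1/2 .
\]
\end{enumerate}
\end{theorem}

Theorem~3.1 of \cite{YT} asserts these inequalities with $\kappa_n=1$ and
with neither side condition. It leaves the dependence of the constants on
$\sigma$ and on the numbers in Assumption Q implicit.

\begin{proposition}\label{prop:false}
With all the quantities on which constants may depend held fixed, and with
$\Delta$ fixed, each of the following occurs along a sequence of models as
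$n\to\infty$.
\begin{enumerate}
\item[(a)] $Q$ is uniform, $k=1$, and $r_n/\ue\to0$.
\item[(b)] $Q$ is uniform, $\log p=o(n)$, and $r_n/\be\to\infty$.
\item[(c)] $\Delta=1/4$, $\be\to0$, and eventually
$r_n^2\ge(\log n)^{1/5}\,\be^2$.
\end{enumerate}
\end{proposition}

\begin{remark}
For bounded $k$, and in particular under M2, the factor $\kappa_n$ is
bounded. The condition $\be\le A$ is then unnecessary, since $\hat f=0$ has
risk at most $(k\lambda_*)^2$. So both printed bounds hold for every
$\Delta$ as soon as $\log p=O(n)$.
\end{remark}

\begin{remark}
If $\be\le A$, then $\log p\le Cn$ and $k\le Cn$. Hence
$\be^2-\ue^2\le Ck(\log n)/n=o(\delta^2)$ by the identity in
\eqref{eq:delta}. For $\Delta=1/2$ the theorem thus gives $r_n\asymp\be$
uniformly in $k$ and $p$. For $\Delta<1/2$ and unbounded $k$,
Proposition~\ref{prop:false}(c) shows that some power of a logarithm must
be lost. We do not determine the best power.
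\end{remark}

\begin{remark}
The lower bound uses only $q\le\bar q$. This matters because the mass
$\underline q(2\Delta)^p$ that Assumption Q guarantees is exponentially
small in $p$ when $\Delta<1/2$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The lower bound}

\begin{lemma}\label{lem:info}
Let $e_{ij}$, $1\le i\le N$, $1\le j\le M$, be bounded functions such that
every sum $\sum_i\pm e_{ij_i}$ lies in $\Sigma$ and, for some $B>0$,
\[
\sum_{i,j}\langle e_{ij},g\rangle_Q^2\le B\|g\|_Q^2
\qquad\text{for all }g\in L_2(Q).
\]
Put $V=M^{-1}\sum_{i,j}e_{ij}^2$ and $\ell=\log(1+M)$. Then
\[
r_n^2\ge\int V\,dQ-\frac{2Bn}{\ell}\int\log(1+V/\sigma^2)\,dQ .
\]
\end{lemma}

\begin{proof}
Draw the regression function as $F=\sum_i\xi_ie_{iJ_i}$, with independent
uniform signs $\xi_i$ and indices $J_i$. Then $EF(x)^2=V(x)$. For $m\ge1$
we have $M=e^\ell-1\ge\ell^m/m!$ and $(2m)!\ge(m!)^2$. So for
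$u\in\mathbb R^M$,
\begin{equation}\label{eq:cosh}
\frac1M\sum_j\cosh u_j\le1+\sum_{m\ge1}\frac{|u|^{2m}}{M(2m)!}
\le e^{|u|^2/\ell}.
\end{equation}
Set $t=\ell/(4B)$. Applying \eqref{eq:cosh} for each $i$ gives, for every
fixed $g$,
\begin{equation}\label{eq:subg}
Ee^{2t\langle F,g\rangle_Q}\le e^{4t^2B\|g\|_Q^2/\ell}=e^{t\|g\|_Q^2}.
\end{equation}

Take an estimator $\hat f$ of finite risk and let
\[
W=t\bigl(\|F\|_Q^2-\|\hat f-F\|_Q^2\bigr)
=t\bigl(2\langle F,\hat f\rangle_Q-\|\hat f\|_Q^2\bigr).
\]
Let $P_*$ be the law under which $F$ has the same prior and the data are
drawn independently of $F$, with $X^i\sim Q$ and
$Y^i\mid X^i\sim N(0,\sigma^2+V(X^i))$. Conditioning on the data,
\eqref{eq:subg} gives $E_*e^W\le1$. If $\Lambda$ is the density of the true
joint law with respect to $P_*$, this reads $Ee^{W-\log\Lambda}\le1$. By
Jensen's inequality,
\[
EW\le E\log\Lambda=\frac n2\int\log(1+V/\sigma^2)\,dQ .
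\]
In the last step the quadratic terms of the two Gaussian log densities have
equal means, because $E(Y^2\mid X)=\sigma^2+V(X)$. Divide by $t$, and note
that $E\|F\|_Q^2=\int V\,dQ$ and that the maximum risk is at least the
average risk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $e_{ij}=a\phi_{ij}$, where the $\phi_{ij}$ are orthonormal for
Lebesgue measure. Since $\|qg\|^2\le\bar q\|g\|_Q^2$, Bessel's inequality
for $qg$ allows $B=\bar qa^2$. If the signed sums lie in $\Sigma$, then
Lemma~\ref{lem:info} and $\log(1+y)\le y$ give
\begin{equation}\label{eq:low}
r_n^2\ge\frac{a^2}{2M}\sum_{i,j}\|\phi_{ij}\|_Q^2
\qquad\text{whenever}\qquad a^2\le\frac{\sigma^2\log(1+M)}{4\bar qn}.
\end{equation}
We apply this twice, with the bumps $\phi_{b,m,\nu}$ and the constants
$H,\eta$ of Lemma~\ref{lem:bumps}.

\emph{Smoothness.} Let $M=1$ and $a^2=\sigma^2\log2/(4\bar qn)$. Fix an
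admissible tuple, and let $m_s$ be the largest integer with
$aHm_s^{\alpha_s+d_s/2}\le\lambda_s$. For $n>N_0$ we have $m_s\ge1$, and so
$m_s^{d_s}\ge cn\delta_s^2$ by \eqref{eq:delta}. Use the functions
$\phi_{b^s,m_s,\nu}$, indexed by $i=(s,\nu)$. The signed sums lie in
$\Sigma$ by the choice of $m_s$, and \eqref{eq:low} gives
\[
r_n^2\ge\tfrac12\eta a^2\sum_sm_s^{d_s}\ge c\delta^2 .
\]

\emph{Selection.} If $p\le|d|$, then $\ue^2\le\delta^2$ and we are done.
Otherwise let $M=\lfloor p/|d|\rfloor$, and choose pairwise disjoint sets
$b^{sj}$ of size $d_s$, for $s\le k$ and $j\le M$. Use the functions
$\phi_{b^{sj},1,0}$, indexed by $i=s$ and $j$. Take $a^2=c\log(1+M)/n$.
Since $\log(1+M)\le Cn$, a small $c$ ensures both the condition in
\eqref{eq:low} and $aH\le\min_s\lambda_s$. Hence
\[
r_n^2\ge\tfrac12\eta ka^2\ge c\,\frac{|d|}{n}\log\frac p{|d|}.
\]
Averaging the two bounds proves (i).
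\end{proof}

\subsection{The upper bound}

We quote the following result of Kolmogorov and Tikhomirov \cite{KT}; see
also \cite[Theorem~2.7.1]{VW}. For every $\epsilon>0$, the ball
$C_1^{\alpha,d}$ contains an $\epsilon$-net for the supremum norm with at
most $\exp(C\epsilon^{-d/\alpha})$ elements. The constant is uniform over
our range of $(\alpha,d)$. Indeed, the standard proof rounds Taylor
coefficients on a grid of mesh $\tau\le1$ and gives a $C\tau^\alpha$-net of
size $\exp(C\tau^{-d})$, with $C$ depending only on $d$ and an upper bound
for $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose such a $\delta_s$-net $G_s$ in $\lambda_sC_1^{\alpha_s,d_s}$. Let
$G$ consist of all functions $u-\int u$ with $u=\sum_sg_s(x_{b^s})$,
$g_s\in G_s$ and $(b^s)$ admissible. By \eqref{eq:delta},
\[
\log(n|G|)\le\log n+Cn\delta^2+|d|\log p\le n\theta,
\qquad \theta:=C_1\be^2,
\]
for a constant $C_1\ge1$. Let $\hat f$ minimize $\sum_i(Y^i-g(X^i))^2$ over
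$g\in G$.

Fix $f\in\Sigma$. By Lemma~\ref{lem:overlap}(a), every $g\in G$ has
$\|g-f\|_Q^2\le Ck$. Let $g_0\in G$ use the same sets $b^s$ as $f$ and the
nearest net points. The same lemma, with $u_s=g_s-f_s$, gives
$\|g_0-f\|_Q^2\le C\delta^2$.

Write $\langle\zeta,h\rangle_n=n^{-1}\sum_i\zeta^ih(X^i)$ and
$U_g=2\langle\zeta,g-f\rangle_n-\frac12\|g-f\|_n^2$. Comparing the residual
sums of squares of $\hat f$ and $g_0$ gives
\[
\tfrac12\|\hat f-f\|_n^2\le\max_{g\in G}U_g+\|g_0-f\|_n^2
-2\langle\zeta,g_0-f\rangle_n .
\]
The noise is Gaussian, so $E\exp\{nU_g/(4\sigma^2)\}=1$ for each $g$.
Jensen's inequality gives $E\max_gU_g\le4\sigma^2\log|G|/n$. Therefore
$E\|\hat f-f\|_n^2\le C\be^2$.

By Lemma~\ref{lem:tail} and a union bound, outside an event of probability
at most $|G|e^{-n\theta}\le1/n$, all $g\in G$ satisfy
$\|g-f\|_Q^2\le K(\|g-f\|_n^2+\kappa_n\theta)$. On that event the loss is
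at most $Ck$. So, by \eqref{eq:delta},
\[
E\|\hat f-f\|_Q^2\le K\bigl(C\be^2+\kappa_n\theta\bigr)+Ck/n
\le C\kappa_n\be^2 .\qedhere
\]
\end{proof}

\subsection{The counterexamples}

Nothing in this subsection is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Throughout, $\sigma=\lambda_s=\bar d=1$ and $\psi$ is the function of
Lemma~\ref{lem:bumps}.

(a) Take $k=d_1=\alpha_1=1$ and $\log p\ge n^2$. Then $\ue^2\ge n$, while
$\hat f=0$ shows that $r_n\le1$.

(b) Take $d_s=\alpha_s=1$ and $p=k=n^2$, so that $\be^2=o(k)$. Apply
Lemma~\ref{lem:info} with $M=1$, $e_{s1}=a\psi(x_s)$, $a=1/H$ and $B=a^2$.
By concavity of the logarithm,
\[
r_n^2\ge a^2\{k-2n\log(1+k)/\log2\}\ge ck .
\]

(c) Take $d_s=2$, $\alpha_s=1/4$ and
\[
k=\lfloor\sqrt{\log n}\rfloor,\quad M=\lceil e^{n^{9/10}}\rceil,\quad
p=k(1+M),\quad \ell=\log(1+M),\quad \rho=\frac{k\ell}{4n\log(1+k)} .
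\]
Then $\be^2=kn^{-1/5}+2k\log(p/2)/n\sim2k\ell/n\to0$.

Name the coordinates $x_s$ and $z_{sj}$, for $s\le k$ and $j\le M$. Under
$Q$, let the $z_{sj}$ be uniform, independent of each other and of $x$. Let
$x$ be uniform on $[0,1/k]^k$ with probability $\rho$, and uniform on
$[1/k,1]^k$ otherwise. Since $\rho k^k\to0$, Assumption Q holds for large
$n$ with $\bar q=4$, $\underline q=1/2$ and $\Delta=1/4$.

Let $e_{sj}=a\psi(kx_s)\psi(z_{sj})$, where $a=ck^{-1/4}\le1$. The function
$\psi(kx)\psi(z)$ is bounded and $Ck$-Lipschitz, so a small $c$ puts
$e_{sj}$ in $C_1^{1/4,2}$. The $e_{sj}$ are orthogonal in $L_2(Q)$ with
squared norm $a^2\rho$, so we may take $B=a^2\rho$. The function $V$
vanishes off an event of probability $\rho$, and its conditional mean on
that event is $ka^2\le k$. Lemma~\ref{lem:info} and concavity give
\[
r_n^2\ge ka^2\rho-\frac{2a^2\rho n}{\ell}\,\rho\log(1+k)
=\frac{ka^2\rho}{2}\ge\frac{c\sqrt k}{\log(1+k)}\,\be^2 .
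\]
The last factor in front of $\be^2$ eventually exceeds $(\log n)^{1/5}$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Let $\psi(t)$ be proportional to $(2t-1)e^{-1/(t(1-t))}$ on $(0,1)$ and zero
elsewhere, with $\int\psi^2=1$. It is smooth and $\int\psi=0$. For a set
$b$ of coordinates, an integer $m\ge1$ and $\nu\in\{0,\ldots,m-1\}^b$, put
\[
\phi_{b,m,\nu}(x)=m^{|b|/2}\prod_{j\in b}\psi(mx_j-\nu_j).
\]

\begin{lemma}\label{lem:bumps}
These functions have integral zero and $\|\phi_{b,m,\nu}\|=1$. Two of them
are orthogonal for Lebesgue measure if their sets $b$ differ, or if they
differ only in $\nu$. There are constants $H\ge1$ and $\eta>0$ such that,
whenever $|b|=d_s$,
\[
\sum_\nu\pm\phi_{b,m,\nu}\in Hm^{\alpha_s+d_s/2}C_1^{\alpha_s,d_s}
\quad\text{for all signs},\qquad
\sum_\nu\|\phi_{b,m,\nu}\|_Q^2\ge\eta m^{d_s}.
\]
\end{lemma}

\begin{proof}
Different $\nu$ give functions supported in different cells. For different
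sets, integrate first over a coordinate that belongs to only one of them.

Let $r$ be the largest integer below $\alpha_s$. A derivative of order
$l\le r+1$ of a signed sum is bounded by $Cm^{l+d_s/2}$. The increments of
a derivative of order $r$ are therefore at most
\[
Cm^{r+d_s/2}\min(1,m|x-y|)\le Cm^{\alpha_s+d_s/2}|x-y|^{\alpha_s-r}.
\]

Finally, under Lebesgue measure, $m^{-d_s}\sum_\nu\phi_{b,m,\nu}^2$ has the
law of $\prod_{j\le d_s}\psi(U_j)^2$ with independent uniform $U_j$. This
product is almost surely positive. Choose $\eta$ so that it falls below
$2\eta$ with probability at most $1/(2\bar q)$, for all $d_s\le d_*$. The
corresponding probability under $Q$ is at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $u=\sum_su_s(x_{b^s})$ be a finite sum in which $|b^s|\le d_*$ and no
index lies in more than $2\bar d$ of the sets $b^s$. Put $h=u-\int u$ and
$w=2\bar dd_*$. Then
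\begin{enumerate}
\item[(a)] $\|h\|^2\le4w\sum_s\|u_s\|_\infty^2$.
\end{enumerate}
If all $\|u_s\|_\infty\le\lambda_*$ and
$|t|\le t_0:=1/(4\bar d\lambda_*w^2)$, then also
\begin{enumerate}
\item[(b)] $\int e^{th}\le\exp(w^2t^2\|h\|^2)$,
\item[(c)] $|\int e^{\ii th}|\le\exp\{-t^2\|h\|^2/(3w^2)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expectations in this proof are under Lebesgue measure. Let
\[
R_j=h-\int h\,dx_j=\sum_{s:\,j\in b^s}\Bigl(u_s-\int u_s\,dx_j\Bigr),
\qquad D_j=E(R_j\mid x_1,\ldots,x_j).
\]
The $D_j$ are the martingale differences of $h$. Hence $h=\sum_jD_j$ and
$\|h\|^2=\sum_jED_j^2\le\sum_jER_j^2$. By Cauchy--Schwarz,
$R_j^2\le8\bar d\sum_{s:\,j\in b^s}\|u_s\|_\infty^2$, and summing over $j$
gives (a).

Let $S_j$ be the union of $\{j\}$ and the sets $b^s$ that contain $j$. Both
$R_j$ and $D_j$ depend only on $x_{S_j}$, and both are now bounded by
$4\bar d\lambda_*$. We have $|S_j|\le w$, and $i\in S_j$ exactly when
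$j\in S_i$. So $S_j$ meets $S_i$ for at most $w^2$ values of $i$, counting
$i=j$. Greedy coloring splits the coordinates into $w^2$ classes, within
each of which the $S_j$ are disjoint.

The $D_j$ of one class are independent. H\"older's inequality across the
classes, and $e^y\le1+y+y^2$ for $|y|\le1$, give (b):
\[
Ee^{th}\le\prod_j\bigl(Ee^{w^2tD_j}\bigr)^{1/w^2}
\le\exp\Bigl(w^2t^2\sum_jED_j^2\Bigr).
\]

For (c), choose a class $I$ with $\sum_{j\in I}ER_j^2\ge\|h\|^2/w^2$. No
$b^s$ contains two elements of $I$, so $h-\sum_{j\in I}R_j$ does not depend
on $x_I$. Integrating first over $x_I$, and using the disjointness of the
$S_j$, we get
\[
|Ee^{\ii th}|\le\prod_{j\in I}E\Bigl|\int e^{\ii tR_j}\,dx_j\Bigr|
\le\prod_{j\in I}\bigl(1-t^2ER_j^2/3\bigr).
\]
The second step uses $\int R_j\,dx_j=0$, $|tR_j|\le1$, and the bound
$|e^{\ii y}-1-\ii y+y^2/2|\le y^2/6$ for $|y|\le1$. This gives (c).
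\end{proof}

\begin{lemma}\label{lem:tail}
Let $G$ and $\theta=C_1\be^2\le C_1A^2$ be as in the proof of
Theorem~\ref{thm:main}(ii). There is a constant $K$ such that, for every
$h=g-f$ with $g\in G$ and $f\in\Sigma$,
\[
P\bigl\{\|h\|_Q^2>K(\|h\|_n^2+\kappa_n\theta)\bigr\}\le e^{-n\theta}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:overlap} applies to $h$, with $2k$ terms bounded by
$\lambda_*$. For $v,y>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
P(\|h\|_n^2\le y)\le\Bigl(e^{vy}\int e^{-vh^2}\,dQ\Bigr)^n .
\end{equation}
We distinguish two cases according to a large constant $T$.

\emph{Case $\|h\|\ge T$.} Take $y=\|h\|^2/T$ and $v=1/(2y)$. With $Z$
standard normal, $e^{-vh^2}=E\exp(\ii\sqrt TZh/\|h\|)$. So
Lemma~\ref{lem:overlap}(c) yields
\[
e^{vy}\int e^{-vh^2}\,dQ\le e^{1/2}\bar q\,
\bigl\{Ee^{-TZ^2/(3w^2)}+P(|Z|>t_0\sqrt T)\bigr\}.
\]
The right side tends to zero as $T\to\infty$. Fix $T$ so that it is at most
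$\exp(-C_1A^2)\le e^{-\theta}$. By \eqref{eq:markov}, with probability at
least $1-e^{-n\theta}$ we have
$\|h\|_Q^2\le\bar q\|h\|^2\le\bar qT\|h\|_n^2$.

\emph{Case $\|h\|<T$.} We may assume $\|h\|_Q^2\ge\theta$, since otherwise
the event is empty for $K\ge1$. We claim that
\begin{equation}\label{eq:fourth}
\int h^4\,dQ\le C_2\kappa_n\|h\|_Q^2
\end{equation}
for a constant $C_2$. Lemma~\ref{lem:overlap}(b) gives
$\int(\cosh t_0h-1)\le C\|h\|^2$. Hence $\int h^4\le C\|h\|^2$, which
proves the claim if $\Delta=1/2$, because then
$\underline q\le q\le\bar q$ everywhere. If $\Delta<1/2$, use
\[
\int h^4\,dQ\le L^2\|h\|_Q^2+\int_{|h|>L}h^4\,dQ .
\]
The last integral vanishes for $L=4k\lambda_*$. Since
$\int\cosh t_0h\le C$, it is also at most $Ce^{-t_0L/2}$, which is at most
$C\theta\le C\|h\|_Q^2$ for $L=(2/t_0)\log(e+1/\theta)$. The smaller of
these two values of $L$ has $L^2\le C\kappa_n$, and \eqref{eq:fourth}
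follows.

Now take $y=\|h\|_Q^2/2$ and $v=1/(2C_2\kappa_n)$ in \eqref{eq:markov}.
From $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and \eqref{eq:fourth},
\[
P\bigl(\|h\|_n^2\le\|h\|_Q^2/2\bigr)
\le\exp\{-n\|h\|_Q^2/(8C_2\kappa_n)\}.
\]
This is at most $e^{-n\theta}$ unless $\|h\|_Q^2<8C_2\kappa_n\theta$. So
$K=\max\{\bar qT,\,2,\,8C_2\}$ serves in both cases.
\end{proof}

When $k$ is bounded, \eqref{eq:fourth} is immediate from
$|h|\le4k\lambda_*$, and only the last paragraph of this proof is needed.
The rest of it, and parts (b) and (c) of Lemma~\ref{lem:overlap}, serve
only to make the constants independent of $k$.

\end{document}
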